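\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ren}{\mathbb{R}^N}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\mathsf d}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\Lip}{\mathrm{Lip}_c}
\numberwithin{equation}{section}

\title{\bf The fractional $p$-Laplacian evolution equation in $\ren$ with measures as initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Cauchy problem for the fractional $p$-Laplacian evolution equation in $\ren$, $0<s<1$, has a unique finite-mass solution for every finite signed measure if and only if $p>p_c=2N/(N+s)$. Uniqueness for singular data was known for a Dirac mass, and then only among self-similar solutions, unless $p=2$.

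For $p_c<p<2$ we obtain a complete Widder theory. Every nonnegative solution has an initial trace and is determined by it, with no growth assumption, and we give a necessary and sufficient condition for a measure to be such a trace. We also find the exact tail of the fundamental solution in the range where it was unknown, including the logarithmic correction at the critical exponent $p_1$.
\end{abstract}

\section{Introduction. The problem}

The starting point of this work is V\'azquez's paper \cite{V1} on the equation
\begin{equation}\label{eq}
\partial_tu+\mathcal L_{s,p}u=0,\qquad
\mathcal L_{s,p}u(x)=P.V.\int_{\ren}\frac{\Phi(u(x)-u(y))}{|x-y|^{N+sp}}\,dy,
\end{equation}
where $\Phi(z)=|z|^{p-2}z$, $N\ge1$, $0<s<1$ and $p>1$. Put
$$
p_c=\frac{2N}{N+s},\qquad \beta=\frac1{sp-N(2-p)},\qquad \alpha=N\beta .
$$
Theorem 1.1 of \cite{V1} states that for $p_c<p<2$ and $M>0$ there is exactly one \emph{self-similar} solution with datum $M\delta_0$, namely
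\begin{equation}\label{UM}
U_M(x,t)=M^{sp\beta}t^{-\alpha}F(M^{(2-p)\beta}|x|\,t^{-\beta}),
\end{equation}
and that $F$ is continuous, positive and decreasing. The case $p>2$ is treated in \cite{V2}. The last section of \cite{V1} leaves open the uniqueness of the fundamental solution without self-similarity, measure data and initial traces, the optimal class of growing data, and the precise tail of $F$. We answer these questions in the range of that paper, and the questions on finite measures for all $p>p_c$.

Let us recall what is known. Integrable data are covered by \cite{MRT,TZZ,V1,V2}. For $p<2$ and $sp<1$, V\'azquez \cite{V3} constructs minimal solutions for locally integrable data under a nearly optimal growth condition, and asks whether other nonnegative solutions exist. Cassanello, Ciani and Iannizzotto \cite{CCI} prove integral Harnack inequalities for $p<2$, and point to initial traces as a future application.

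Uniqueness for general nonnegative measures is known for $p=2$ \cite{BPSV,BSV}, for the porous medium equation \cite{P}, and for its fractional versions \cite{GMP,RC}. Those proofs use duality or the potentials of a linear operator, and \eqref{eq} has no such structure. For the standard $p$-Laplacian, see \cite{DH} for existence and traces and \cite{KV} for uniqueness with a Dirac mass. As far as we know, uniqueness for general measures is open for that equation.

\subsection{Outline of the paper and main results}

By a solution we mean a local weak solution for positive times, see Section \ref{sec.basic}. It has \emph{finite mass} if $\sup_t\|u(t)\|_1<\infty$. It has \emph{initial trace} $\mu=\mu_u$ if $\int u(t)\varphi\,dx\to\int\varphi\,d\mu$ as $t\to0$ for every $\varphi\in C_c(\ren)$.

\medskip
\noindent{\bf Finite measures.} The first result has no restriction on the sign.

\begin{theorem}\label{thm.finite}
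Let $p_c<p<\infty$. For every finite signed Radon measure $\mu$ there is exactly one finite-mass solution $u$ of \eqref{eq} in $\ren\times(0,\infty)$ with initial trace $\mu$. It satisfies $\int u(t)\,dx=\mu(\ren)$ and $\|u(t)\|_\infty\le C\|\mu\|^{sp\beta}t^{-\alpha}$. Any two such solutions satisfy
\begin{equation}\label{contr}
\int(u(t)-v(t))_+\,dx\le(\mu_u-\mu_v)_+(\ren).
\end{equation}
The range is optimal: if $1<p\le p_c$, the initial trace of a finite-mass solution has no atoms.
\end{theorem}

For $\mu=M\delta_0$, self-similarity and radial symmetry are now consequences of uniqueness.

\medskip
\noindent{\bf Widder theory.} Let $p_c<p<2$, so that $a:=sp/(2-p)>N$. To a Radon measure $\mu\ge0$, $\mu\ne0$, we attach a length and an integral operator:
\begin{equation}\label{rho}
\begin{gathered}
\rho(x)=\inf\{r>0:\ r^{a-N}\mu(B_r(x))\ge1\},\\
\cK f(x)=\int\frac{f(y)\,dy}{(\rho(x)+|x-y|)^{N+sp}} .
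\end{gathered}
\end{equation}

\begin{theorem}\label{thm.widder}
Let $p_c<p<2$ and $0<T\le\infty$.

\noindent{\rm(i)} Every nonnegative solution in $\ren\times(0,T)$ has a Radon measure as initial trace.

\noindent{\rm(ii)} If $u,v$ are nonnegative solutions and $\mu_u\le\mu_v$, then $u\le v$. In particular, the trace determines the solution.

\noindent{\rm(iii)} A Radon measure $\mu\ge0$, $\mu\neq0$, is the trace of a nonnegative solution if and only if
\begin{equation}\label{W}
\cK(h^{p-1})\le h\quad\mbox{for some measurable } h:\ren\to(0,\infty).
\end{equation}
The solution then exists for all $t>0$.
\end{theorem}

Condition \eqref{W} can be tested by an integral. As in \cite{V1}, let $p_1\in(p_c,2)$ be the root of $sp(p-1)=N(2-p)$.

\begin{theorem}\label{thm.explicit}
Let $p_c<p<2$. Condition \eqref{W} implies
\begin{equation}\label{E}
\int\frac{\rho(x)^{-a(p-1)}}{(1+|x|)^{N+sp}}\,dx<\infty .
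\end{equation}
For $p_1<p<2$ the two conditions are equivalent. For $p_c<p\le p_1$, \eqref{W} holds if the integral in \eqref{E} stays finite with the extra factor $\log^b(2+1/\rho(x))$, for some $b>(p-1)/(2-p)$.
\end{theorem}

If $d\mu=|x|^\gamma dx$ with $\gamma>0$, then $\rho^{-a}\approx|x|^\gamma$ at infinity. We recover the threshold $\gamma<sp/(p-1)$ of \cite{V3}, without the restriction $sp<1$.

\medskip
\noindent{\bf The tail of the profile.} In \cite{V1} the exact asymptotics of $F$ is found for $p<p_1$. For $p>p_1$ it is shown there that $F\approx r^{-N-sp}$, and for $p=p_1$ the upper and lower bounds differ by a logarithmic factor.

\begin{theorem}\label{thm.tail}
If $p_1<p<2$, then $F^{p-1}\in L^1(\ren)$ and
$$
F(r)\sim\frac1{sp\beta}\Big(\int_{\ren}F^{p-1}dx\Big)\,r^{-N-sp}\qquad\mbox{as } r\to\infty.
$$
If $p=p_1$, then $F(r)\sim\big((2-p)^2\,|\mathbb S^{N-1}|\log r\big)^{1/(2-p)}\,r^{-N-sp}$.
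\end{theorem}

\noindent{\bf The method.} The difference $w$ of two solutions with the same trace tends to zero weakly as $t\to0$. The difficulty is that $w_+$ and $w_-$ might cancel in the limit without being small. Because the operator is nonlocal, any two points where $w$ has opposite signs dissipate $L^1$ norm. This was observed in \cite{V1,V2} and used there for self-similar solutions and large times.

We view the dissipation as a locally finite measure. It disappears when we blow up at a typical point of the data, in the manner of \cite{FM}. The rescaled difference then has essentially one sign, so that no cancellation is possible. This is done in Section \ref{sec.diss}, with the estimates of Section \ref{sec.local}. Sections \ref{sec.finite} to \ref{sec.tail} contain the proofs of the four theorems.

\medskip
\noindent{\sc Notations.} We write
\begin{gather*}
Df=f(x)-f(y),\qquad dk=|x-y|^{-N-sp}dxdy,\\
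\dd=\min\{1,|x-y|\},\qquad \omega(x)=(1+|x|)^{-N-sp}.
\end{gather*}
In pointwise computations $f_x$ means $f(x)$. Balls are open, $B_R=B_R(0)$, and $\Lip$ is the space of compactly supported Lipschitz functions. Measures converge \emph{vaguely} if they converge against $C_c(\ren)$. Constants $c,C>0$ depend on $N,s,p$ and on whatever else is indicated. We write $f\approx g$ if $cf\le g\le Cf$, and $f\sim g$ if $f/g\to1$.

\section{Basic theory}\label{sec.basic}

\subsection{Solutions and scaling}

A \emph{solution} in $\ren\times(0,T)$ is a function
$$
u\in C((0,T):L^1_{loc}(\ren))\cap L^p_{loc}((0,T):W^{s,p}_{loc}(\ren))
$$
such that $\int|u|^{p-1}\omega\,dx\in L^1_{loc}(0,T)$ and
$$
\iint u\,\partial_t\varphi\,dxdt=\frac12\int\!\!\iint\Phi(Du)\,D\varphi\,dk\,dt
\qquad\mbox{for all }\varphi\in C_c^\infty(\ren\times(0,T)).
$$
The condition with the weight $\omega$ is the one needed for the right-hand side to make sense. Nothing is assumed as $t\to0$. We call $u$ \emph{tempered} if, for all $R>0$ and $t<T$,
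$$
\sup_{0<\tau<t}\int_{B_R}|u(\tau)|\,dx<\infty,\qquad\int_0^t\!\!\int|u|^{p-1}\omega\,dxd\tau<\infty .
$$

If $u$ is a solution, so are its translates, and so is $Au(Bx,Ct)$ when $A^{2-p}C=B^{sp}$. The choice that preserves mass is
\begin{equation}\label{uR}
u^R(x,t)=R^Nu(Rx,R^{sp-N(2-p)}t).
\end{equation}

\subsection{Semigroup solutions}

For $u_0\in L^1\cap L^\infty$ the gradient flow gives a bounded solution $u\in C([0,\infty):L^2)$ with $u(0)=u_0$. It satisfies $\|u(t)\|_1\le\|u_0\|_1$ and
\begin{equation}\label{gf}
t\iint|Du(t)|^p\,dk+t^2\|\partial_tu(t)\|_2^2\le C\|u(t/2)\|_2^2 ,
\end{equation}
see \cite{Br} and \cite[Section 2]{V1}. For $p>p_c$ we also have the smoothing effect
\begin{equation}\label{smooth}
\|u(t)\|_\infty\le C\|u_0\|_1^{sp\beta}\,t^{-\alpha}.
\end{equation}
This is \cite[Theorem 2.2]{V1}, credited there to Bonforte and Salort; see also \cite{V2}.

\subsection{Differences of solutions}

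Given solutions $u,v$, possibly with $v=0$, we always write
$$
w=u-v,\qquad J=\Phi(Du)-\Phi(Dv).
$$
Then $J$ has the sign of $Dw$, and $|J|\le2|Dw|^{p-1}$ if $p\le2$ or $v=0$. Let $g$ be bounded and Lipschitz, $G'=g$, and $\varphi\in\Lip$. Then $\int G(w)\varphi\,dx$ is locally absolutely continuous in $(0,T)$, and
\begin{equation}\label{chain}
\frac d{dt}\int G(w)\varphi\,dx=-\frac12\iint J\,D(g(w)\varphi)\,dk .
\end{equation}
To see this, take Steklov averages $w_h,J_h$ in time and test with $g(w_h)\varphi$. Let $B$ be a ball containing $\operatorname{supp}\varphi$. On compact time intervals, a subsequence of the test functions converges boundedly a.e.\ and weakly in $L^p(W^{s,p}(B))$. Moreover, $J_h\to J$ in $L^{p/(p-1)}(dk\,dt)$ on $B\times B$, and in $L^1(dk\,dt)$ on $\operatorname{supp}\varphi\times B^c$. So we may let $h\to0$.

\section{Local a priori estimates}\label{sec.local}

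We use test functions of the type introduced in \cite{BG,DH}. Fix $0<\gamma<p-1$ and put $\theta=(1+\gamma)(p-1)$. If $p<2$ we take $\gamma$ so small that $\theta<1$. If $p>p_c$, then $p-1+\min\{1,sp/N\}>1$. In that case we can fix $0<\kappa<\min\{1,sp/N\}$ and reduce $\gamma$ so that
$$
q:=p-1-\gamma+\kappa>\max\{1,\theta\}.
$$
From now on,
$$
g(z)=\big(1-(1+|z|)^{-\gamma}\big)\operatorname{sgn}z,\qquad G(z)=\int_0^zg .
$$
Thus $|g|\le1$, $g'=\gamma(1+|z|)^{-1-\gamma}$ and $(|z|/2-C)_+\le G(z)\le|z|$. The cutoff functions are
$$
\eta(x)=\min\{1,(2-|x|)_+\},\qquad\zeta=\eta^m,\qquad\bar\eta=\max\{\eta_x,\eta_y\}.
$$
The exponent $m$ is large: $m\ge2(N+p)$, and $m-p\ge m\vartheta$ for the finitely many numbers $\vartheta=\vartheta(N,s,p)<1$ for which this is used below. Put $\Xi=\bar\eta^{m-1}\dd$. Then $|D\zeta|\le m\Xi$, and $|D\varphi|\le C_\varphi\Xi$ for every $\varphi\in\Lip$ supported in $B_1$. The \emph{flux} of a solution is
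$$
\cF(u;t_1,t_2)=\int_{t_1}^{t_2}\!\!\iint|Du|^{p-1}\,\Xi\,dk\,dt .
$$

\subsection{Estimates at unit scale}

\begin{lemma}\label{lem.point}
Let $p>1$ and $A\ge1$. If $w(x)$ and $J(x,y)$ are measurable and $|J|\le2|Dw|^{p-1}$, then
$$
A\iint|J|\,\Xi\,dk\le\frac14\iint\bar\eta^m|J|\,|Dg(w)|\,dk+C_AE(w),
$$
where $E(w)=\int(1+|w|)^\theta\eta^{m-p}dx+\int|w|^{p-1}\omega\,dx$.
\end{lemma}

\begin{proof}
Only pairs with $\bar\eta>0$ matter, and
$$
\int_{\{y:\ \bar\eta>0\}}\dd^p\,|x-y|^{-N-sp}dy\le C\omega(x).
$$
If $\dd\ge\bar\eta/2$, then $|J|\Xi\le C(|w_x|^{p-1}+|w_y|^{p-1})\dd^p$. These pairs give the second term of $E$. Pairs with $A\Xi\le\frac14\bar\eta^m|Dg(w)|$ are covered by the first integral on the right.

For the remaining pairs, $\bar\eta\le2\min\{\eta_x,\eta_y\}$ and $|Dg(w)|\le4A\dd/\bar\eta$. The formula for $g'$ gives $|Dw|\le C_A(1+|w_x|+|w_y|)^{1+\gamma}\dd/\bar\eta$. Hence
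$$
|J|\Xi\le C_A(1+|w_x|+|w_y|)^\theta\,\bar\eta^{m-p}\,\dd^p,
$$
and these pairs give the first term of $E$.
\end{proof}

When $\eta_x\ge\eta_y$ we write $D(g(w)\zeta)=\zeta_xDg(w)+g(w_y)D\zeta$, and symmetrically otherwise. If $J$ has the sign of $Dw$, this shows that
\begin{equation}\label{split}
J\,D(g(w)\zeta)\ge\bar\eta^m|J|\,|Dg(w)|-m|J|\Xi .
\end{equation}
Combine this with \eqref{chain} and with Lemma \ref{lem.point} for the constant $A+m/2$. For every $p>1$ and every solution we get
\begin{equation}\label{basic}
\frac d{dt}\int G(u)\zeta\,dx+A\iint|Du|^{p-1}\Xi\,dk+\frac14\mathcal G\le C_AE(u),
\end{equation}
where $\mathcal G=\iint\bar\eta^m|Du|^{p-1}|Dg(u)|\,dk$.

\begin{lemma}\label{lem.unit}
Let $p>p_c$ and $A,K\ge1$. Let $u$ be a solution for $t$ in a neighbourhood of $[t_1,t_2]$, with $\int_{B_2}|u(t)|\,dx\le K$ on $[t_1,t_2]$. Then
\begin{multline*}
\int G(u(t_2))\zeta\,dx+A\,\cF(u;t_1,t_2)+c_K\int_{t_1}^{t_2}\!\!\int_{B_1}|u|^q\\
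\le\int_{B_2}|u(t_1)|\,dx+C_{A,K}\Big(t_2-t_1+\int_{t_1}^{t_2}\!\!\int|u|^{p-1}\omega\Big).
\end{multline*}
\end{lemma}

\begin{proof}
Let $\psi=(1+|u|)^{(p-1-\gamma)/p}$. Its derivative with respect to $u$ has modulus $Cg'(u)^{1/p}$, so H\"older's inequality gives $|D\psi|^p\le C|Du|^{p-1}|Dg(u)|$. For $\eta_x\ge\eta_y$ we have
$$
|D(\psi\zeta^{1/p})|^p\le C\bar\eta^m|D\psi|^p+C\psi_x^p\,\eta_x^{m-p}\,\dd^p .
$$
By H\"older's inequality and the embedding $W^{s,p}(B_2)\subset L^{p/(1-\kappa)}(B_2)$,
\begin{align*}
\int(1+|u|)^q\zeta&\le\Big(\int_{B_2}(1+|u|)\Big)^\kappa\,\|\psi\zeta^{1/p}\|_{p/(1-\kappa)}^p\\
&\le CK^\kappa\Big(\mathcal G+\int(1+|u|)^\theta\eta^{m-p}\Big).
\end{align*}
These terms are locally integrable in time, since $\theta<q<p$. As $m-p\ge m\theta/q$, Young's inequality gives $(1+|u|)^\theta\eta^{m-p}\le\ve(1+|u|)^q\zeta+C_\ve$ in $B_2$. Insert both bounds in \eqref{basic}, take $\ve=\ve(A,K)$ small, and integrate in time.
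\end{proof}

\subsection{Control of the tail}

We bound the tail by working at all larger scales at once, as in \cite{BCP}. Put $\ve_0=1-(p-1)/q>0$. Fix $\delta>0$ so small that $\delta<\ve_0b_0$, where $b_0=sp+\delta(2-p)$.

\begin{lemma}\label{lem.multi}
Let $p>p_c$ and $\Lambda\ge1$. There is $t_0=t_0(\Lambda)\in(0,1)$ with the following property. Let $t\le t_0$, let $R_*\ge4$ be a power of $2$, and let $u$ be a solution for times in a neighbourhood of $[0,t]$. Assume that
\begin{gather*}
\int_{B_R}|u(0)|\le\Lambda R^{N+\delta}\quad\mbox{for } R=1,2,4,\dots,R_*,\\
\sup_{0\le\tau\le t}\int_{B_{R_*}}|u(\tau)|\le\Lambda R_*^{N+\delta},\qquad
e:=\int_0^t\!\!\int_{|x|>R_*/2}|u|^{p-1}\omega\le t_0 .
\end{gather*}
Then, for all $A\ge1$,
\begin{gather*}
\int_0^t\!\!\int_{B_2}|u|^q\le C,\qquad\int_0^t\!\!\int|u|^{p-1}\omega\le Ct^{\ve_0}+e,\\
\cF(u;0,t)\le C/A+C_A(t^{\ve_0}+e).
\end{gather*}
The constants depend on $\Lambda$ but not on $R_*$.
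\end{lemma}

\begin{proof}
Let $L\ge2\Lambda$, to be chosen. Put $K=2^{N+\delta}L$ and $X(\tau)=\tau+\int_0^\tau\!\int|u|^{p-1}\omega$. Suppose that on some interval $[0,t']\subset[0,t]$ we have
\begin{equation}\label{boot}
\int_{B_R}|u(\tau)|\le LR^{N+\delta}\quad(R=1,2,4,\dots,R_*),\qquad C_{1,K}X(\tau)\le1 .
\end{equation}
For dyadic $R\le R_*/2$ consider the solution $z(x,\tau)=R^{-\delta}u(Rx,R^{b_0}\tau)$ on $[0,R^{-b_0}t']$. Its $L^1(B_2)$ norm is at most $K$. For $z$, the last bracket in Lemma \ref{lem.unit} is at most
$$
R^{-b_0}t'+R^{-\delta}\int_0^{t'}\!\!\int|u|^{p-1}(R+|x|)^{-N-sp}\le X(t').
$$
That lemma with $A=1$ gives
$$
\sup_\tau\int_{B_1}|z(\tau)|\le C_0\Lambda,\qquad\int_0^{R^{-b_0}t'}\!\!\int_{B_1}|z|^q\le C_K ,
$$
with $C_0$ independent of $L$. Choose $L=2(1+C_0)\Lambda$. The first bound in \eqref{boot} then holds with $L/2$; for $R=R_*$ this follows from the hypothesis. By H\"older's inequality,
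$$
R^{-N-sp}\int_0^{t'}\!\!\int_{B_R}|u|^{p-1}=R^\delta\int_0^{R^{-b_0}t'}\!\!\int_{B_1}|z|^{p-1}\le CR^{\delta-\ve_0b_0}\,t^{\ve_0}.
$$
Summing over $R$ we find $X(t')\le Ct^{\ve_0}+e$. If $t_0$ is small, the second bound in \eqref{boot} holds with $1/2$. By continuity in time, \eqref{boot} holds on all of $[0,t]$. This proves the first two estimates, taking $R=2$ for the first. The third follows from Lemma \ref{lem.unit}.
\end{proof}

\begin{corollary}\label{cor.flux}
Let $p>p_c$.

\noindent{\rm(i)} A tempered solution satisfies $\int_0^t\!\iint|Du|^{p-1}|D\varphi|\,dk\,d\tau<\infty$ for $t<T$ and $\varphi\in\Lip$. It has an initial trace.

\noindent{\rm(ii)} A solution with $\sup_t\|u(t)\|_1\le M$ is tempered, and $\cF(u;0,t)\to0$ as $t\to0$, uniformly among such solutions.
\end{corollary}

\begin{proof}
(i) By scaling we may assume that $\varphi$ is supported in $B_1$. Letting $t_1\to0$ in Lemma \ref{lem.unit} gives the first claim. By \eqref{chain} with the multiplier $1$, $\int u(t)\varphi\,dx$ has a limit as $t\to0$. The local $L^1$ bound extends this to $\varphi\in C_c(\ren)$.

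(ii) Apply Lemma \ref{lem.multi} to $u(\cdot,t_1+\cdot)$ with $\Lambda=1+M$. Let $R_*\to\infty$, so that $e\to0$, and then let $t_1\to0$.
\end{proof}

\section{$L^1$ dissipation near the initial time}\label{sec.diss}

This is the main step of the paper.

\begin{theorem}\label{thm.core}
Let $p>p_c$ and let $u,v$ be tempered solutions. Then $|u(t)-v(t)|\,dx\to|\mu_u-\mu_v|$ vaguely as $t\to0$.
\end{theorem}

\begin{proof}
Put $\lambda=\mu_u-\mu_v$. Every sequence of times tending to $0$ has a subsequence $t_n\downarrow0$ along which $|u|,|v|,|w|$ converge vaguely, say to $\nu_u,\nu_v,\nu$. It suffices to show that $\nu=|\lambda|$. Let
$$
\sigma=\nu_u+\nu_v+dx .
$$
Since $|\lambda|\le\nu\le\sigma$, we can write $\lambda=\chi\sigma$ and $\nu=f\sigma$ with $|\chi|\le f\le1$. We must prove that $f\le|\chi|$ holds $\sigma$-a.e.

\medskip
\noindent(i) {\sl The dissipation measure.} Write $\langle\varphi\rangle=(\varphi_x+\varphi_y)/2$, so that $D(\psi\varphi)=\langle\varphi\rangle D\psi+\langle\psi\rangle D\varphi$. Use \eqref{chain} with the multiplier $\max\{-1,\min\{1,w/\ve\}\}$ and $0\le\varphi\in\Lip$, and let $\ve\to0$. By dominated convergence and Fatou's lemma, for $0<t'<t$,
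\begin{multline}\label{kato}
\int|w(t')|\varphi-\int|w(t)|\varphi-\frac12\int_{t'}^t\!\iint J\langle\operatorname{sgn}w\rangle D\varphi\,dk\,d\tau\\
\ge\int_{t'}^t\!\iint_{\{w_xw_y<0\}}|J|\langle\varphi\rangle\,dk\,d\tau .
\end{multline}
By Corollary \ref{cor.flux}(i) we may let $t'=t_n\to0$. Therefore
\begin{equation}\label{Dt}
\cD_t(\varphi)=\int\varphi\,d\nu-\int|w(t)|\varphi-\frac12\int_0^t\!\iint J\langle\operatorname{sgn}w\rangle D\varphi\,dk\,d\tau
\end{equation}
is a positive linear functional on $\Lip$, that is, a Radon measure. For every ball $B$ it satisfies
\begin{equation}\label{Dlow}
\cD_t(B)\ge\int_0^t\!\iint_{(B\times B)\cap\{w_xw_y<0\}}|J|\,dk\,d\tau .
\end{equation}
By \eqref{kato}, $\cD_t$ is nondecreasing in $t$. By \eqref{Dt}, $\cD_{t_n}(\varphi)\to0$. So the Radon--Nikodym derivatives $d\cD_{t_n}/d\sigma$ decrease to zero $\sigma$-a.e. By the Besicovitch differentiation theorem, $\sigma$-a.e.\ point $x_0$ is a Lebesgue point of $f$ and $\chi$ with respect to $\sigma$ and satisfies
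\begin{equation}\label{typical}
\lim_{n\to\infty}\ \lim_{r\to0}\frac{\cD_{t_n}(B_r(x_0))}{\sigma(B_r(x_0))}=0 .
\end{equation}
We fix such a point and translate it to the origin.

\medskip
\noindent(ii) {\sl Choice of scales.} Let $\Theta(r)=r^{-N}\sigma(B_r)$. For $r\le1$ we have $|B_1|\le\Theta(r)\le\sigma(B_1)r^{-N}$. Choose $r_j\in[1/j,1]$ at which $r^{-\delta}\Theta(r)$ is at least half of its supremum over $[1/j,1]$. These suprema diverge, so $r_j\to0$. Put
$$
\Theta_j=\Theta(r_j),\qquad\tau_j=r_j^{sp}\Theta_j^{2-p},\qquad u_j(x,t)=\Theta_j^{-1}u(r_jx,\tau_jt),
$$
and define $v_j,w_j,J_j$ accordingly. Both $u_j$ and $v_j$ are solutions. We have $\tau_j\to0$. For $p\ge2$ this follows from the lower bound on $\Theta$, and for $p_c<p<2$ from the upper bound.

Measures are rescaled by the rule $\sigma_j(S)=\sigma(r_jS)/\sigma(B_{r_j})$. We define $\nu_j$ and $\lambda_j$ in the same way, with the same denominator. By the choice of $r_j$,
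\begin{equation}\label{doubling}
\sigma_j(B_1)=1,\qquad\sigma_j(B_R)\le2R^{N+\delta}\quad\mbox{for } 1\le R\le1/r_j .
\end{equation}
The dissipation measure $\cD^j_t$ of the pair $u_j,v_j$ is the rescaling of $\cD_{\tau_jt}$. From \eqref{typical}, \eqref{doubling} and $\tau_j\to0$ we get
\begin{equation}\label{Dzero}
\cD^j_1(B_2)\to0\qquad\mbox{as } j\to\infty .
\end{equation}

\noindent(iii) {\sl Uniform bounds.} We apply Lemma \ref{lem.multi} to $u_j$, starting at time $t_n/\tau_j$, with $j$ large and then $n$ large. Let $R_*$ be the power of $2$ with $1/4<R_*r_j\le1/2$. For $1\le R\le R_*$ we have
$$
\limsup_{n\to\infty}\int_{B_R}|u_j(t_n/\tau_j)|\le\sigma_j(B_{2R})\le2(2R)^{N+\delta}.
$$
Since $u$ is tempered, $\int_{B_{R_*}}|u_j(t)|\le C/\sigma(B_{r_j})\le CR_*^N$ for $t\le2$, with $C$ independent of $j$. Finally,
$$
\int_0^2\!\!\int_{|x|>R_*/2}|u_j|^{p-1}\omega\le\Theta_j^{-1}\int_0^{2\tau_j}\!\!\int_{|x|>1/8}\frac{|u|^{p-1}}{|x|^{N+sp}}\to0 .
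$$
So the lemma applies with $\Lambda$ independent of $j$, and likewise to $v_j$. Let $n\to\infty$ and put $\cF_j(t)=\cF(u_j;0,t)+\cF(v_j;0,t)$. For large $j$ we obtain
\begin{equation}\label{unif}
\int_0^{t_0}\!\!\int_{B_2}(|u_j|+|v_j|)^q\le C,\qquad\mbox{and}\qquad\lim_{t\to0}\ \limsup_{j\to\infty}\cF_j(t)=0 .
\end{equation}

\noindent(iv) {\sl In the limit the difference has one sign.} Let $b_j(t)$ be the smaller of the two numbers $\int_{B_2}(w_j(t))_\pm\,dx$. We claim that
\begin{equation}\label{onesign}
\int_0^{t_0}b_j(t)\,dt\to0 .
\end{equation}
For $L>1$ let $S_j^\pm(t)=\{x\in B_2:\ \pm w_j\ge1/L,\ |u_j|+|v_j|\le L\}$. On $S_j^+\times S_j^-$ we have $Du_j-Dv_j\ge2/L$ and $|Du_j|,|Dv_j|\le2L$, hence $J_j\ge c_L>0$. The kernel is bounded below on $B_2\times B_2$. So \eqref{Dlow} and \eqref{Dzero} give $\int_0^{t_0}|S_j^+|\,|S_j^-|\,dt\to0$. On the other hand,
$$
b_j\le\frac{|B_2|}L+L\big(|S_j^+|\,|S_j^-|\big)^{1/2}+L^{1-q}\int_{B_2}(|u_j|+|v_j|)^q .
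$$
Integrate in time, let $j\to\infty$, and then $L\to\infty$. Since $q>1$, \eqref{onesign} follows.

\medskip
\noindent(v) {\sl Conclusion.} Let $0<\tau<t\le t_0$. By \eqref{Dt} and by the equation for $w_j$,
\begin{align*}
\int\zeta\,d\nu_j&\le\int|w_j(\tau)|\zeta+\cD^j_1(B_2)+C\cF_j(t)\\
&\le\Big|\int w_j(\tau)\zeta\Big|+2b_j(\tau)+\cD^j_1(B_2)+C\cF_j(t)\\
&\le\Big|\int\zeta\,d\lambda_j\Big|+2b_j(\tau)+\cD^j_1(B_2)+C\cF_j(t).
\end{align*}
Put $Z_j=\int\zeta\,d\sigma_j\ge1$. The Lebesgue point property and \eqref{doubling} give $\int\zeta\,d\nu_j=f(0)Z_j+o(1)$ and $\int\zeta\,d\lambda_j=\chi(0)Z_j+o(1)$. Average over $\tau\in(0,t)$ and let $j\to\infty$. By \eqref{Dzero} and \eqref{onesign},
$$
f(0)-|\chi(0)|\le C\limsup_{j\to\infty}\cF_j(t).
$$
By \eqref{unif}, the right-hand side tends to $0$ as $t\to0$.
\end{proof}

\section{Solutions with finite mass}\label{sec.finite}

We now prove Theorem \ref{thm.finite}.

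\subsection{Uniqueness and conservation of mass}

Let $p>p_c$, let $u,v$ have finite mass, and put $\zeta_R(x)=\zeta(x/R)$. With the notation \eqref{uR}, Corollary \ref{cor.flux}(ii) gives
\begin{equation}\label{fluxR}
\int_0^t\!\iint|Du|^{p-1}|D\zeta_R|\,dk\,d\tau\le m\,\cF(u^R;0,tR^{-1/\beta})\to0\quad\mbox{as } R\to\infty .
\end{equation}
Testing the equation with $\zeta_R$, we find $\int u(t)\,dx=\mu_u(\ren)$, and the same for $v$. Now take $\varphi=\zeta_R$ in \eqref{kato}. Let $t'\to0$ using Theorem \ref{thm.core}, and then $R\to\infty$ using \eqref{fluxR}. We get $\|w(t)\|_1\le\|\mu_u-\mu_v\|$. Since $2w_+=|w|+w$, this proves \eqref{contr}, and hence uniqueness.

\subsection{Existence}\label{ssec.exist}

Let $u_n$ be the semigroup solutions whose data are mollifications of $\mu$, so that $\|u_n(t)\|_1\le\|\mu\|$. By \eqref{gf} and \eqref{smooth}, the quantities $\|u_n(t)\|_\infty$, $\iint|Du_n(t)|^pdk$ and $\|\partial_tu_n(t)\|_2$ are bounded for $t\ge\tau>0$, uniformly in $n$. The embedding $W^{s,p}(B)\subset L^1(B)$ is compact. Hence a subsequence converges to some $u$, a.e.\ and in $L^1_{loc}(\ren)$, locally uniformly in $t>0$.

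On compact time intervals, $\Phi(Du_n)\to\Phi(Du)$ weakly in $L^{p/(p-1)}(dk\,dt)$. So $u$ is a finite-mass solution, and it inherits the bound \eqref{smooth}. If $\varphi\in\Lip$ is supported in $B_R$, then
$$
\Big|\int(u_n(t)-u_n(0))\varphi\,dx\Big|\le C_\varphi\,\cF(u_n^R;0,tR^{-1/\beta}).
$$
The right-hand side tends to $0$ as $t\to0$, uniformly in $n$. Thus $u$ has trace $\mu$. By uniqueness, the whole sequence converges.

\subsection{Optimality of the range}

Let $1<p\le p_c$ and let $u$ be a solution with $\|u(t)\|_1\le M$ and trace $\mu$. Since $\theta<1$, we have $E(u^R)\le C_M$. For $R\le1$, the time $t$ of $u$ corresponds to a time at most $t$ of $u^R$. Integrating \eqref{basic} for $u^R$ gives
$$
\Big|\int u(t)\zeta_R\,dx-\int\zeta_R\,d\mu\Big|\le CM/A+C_{A,M}\,t .
$$
Let $R\to0$, then $t\to0$, then $A\to\infty$. We find $\mu(\{0\})=0$, and by translation $\mu$ has no atoms. Theorem \ref{thm.finite} is proved. \qed

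\section{Initial traces and uniqueness in the sublinear case}\label{sec.widder}

In the rest of the paper $p_c<p<2$ and $a=sp/(2-p)$. Note that $a>\max\{N,sp\}$ and $a=sp+a(p-1)$.

\subsection{Estimates backward in time}

The first inequality below is an $L^1$--$L^1$ Harnack inequality, essentially \cite[Theorem 1.2]{CCI}. The second one bounds the whole tail by a local $L^{p-1}$ integral.

\begin{lemma}\label{lem.back}
Let $u\ge0$ be a solution, $0<t_1<t_2<T$, $x\in\ren$ and $R>0$. Put $\ell=(t_2-t_1)^{1/(2-p)}R^{-a}$. Then
\begin{gather}
R^{-N}\int_{B_R(x)}u(t_1)\le C\ell+CR^{-N}\int_{B_{2R}(x)}u(t_2),\label{back1}\\
\Big(\int_{t_1}^{t_2}\!\!\int\frac{u(y,t)^{p-1}\,dydt}{(R+|x-y|)^{N+sp}}\Big)^{p-1}\le C\ell^{p-1}+CR^{-N}\int_{B_{4R}(x)}u(t_2)^{p-1}.\label{back2}
\end{gather}
\end{lemma}

\begin{proof}
By scaling, assume that the balls are centred at $0$ and $R=t_2-t_1=1$. For $i=0,1$ and $z\ge0$ put
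$$
H_i(z)=iz+\frac{(1+z)^{p-1}}{p-1},\qquad Y_i(t)=\int H_i(u)\zeta\,dx\ge c .
$$
The function $H_i'$ is positive, bounded, decreasing and convex. Write $\phi=H_i'(u)$ and $\psi=|H_i''(u)|$. By \eqref{chain},
$$
Y_i'=\iint_{\{u_x>u_y\}}(Du)^{p-1}(\phi_y\zeta_y-\phi_x\zeta_x)\,dk .
$$

(i) Consider a pair where the integrand is negative. Since $\phi_x<\phi_y$, we have $\eta_x>\eta_y$. Both $\phi_x\zeta_x-\phi_y\zeta_y$ and $\zeta_y(\phi_y-\phi_x)$ are then at most $\phi_xD\zeta\le m\phi_x\eta_x^{m-1}\dd$. It follows that
$$
Du\le C\,\frac{\phi_x}{\psi_x}\,\frac{\dd}{\eta_x}.
$$
Indeed, if $\dd<\eta_x/2$ we use $\zeta_y\ge c\zeta_x$ and $\phi_y-\phi_x\ge\psi_xDu$. Otherwise we use $Du\le u_x\le\phi_x/\psi_x$. So the integrand is at least $-C\phi_x^p\psi_x^{1-p}\eta_x^{m-p}\dd^p$.

Now $\phi^p\psi^{1-p}$ is at most $C(1+u)^{2p-3}$ for $i=0$, and at most $C(1+u)^{(3-p)(p-1)}$ for $i=1$. In both cases it is at most $CH_i(u)^\vartheta$ for some $\vartheta\in(0,1)$. Hence the negative part of the integrand has integral at most $C\int(H_i(u)\zeta)^\vartheta\le CY_i$. We conclude that
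\begin{equation}\label{Yi}
Y_i(t)\le CY_i(t_2)\qquad\mbox{for } t_1\le t\le t_2 .
\end{equation}
For $i=1$ this gives \eqref{back1}.

(ii) For $i=0$ we also keep the pairs with $|x|>2$ and $|y|<1$, where the integrand is nonnegative. There we use $|x-y|^{-N-sp}\ge\omega(x)$ and $(Du)_+^{p-1}\ge u_x^{p-1}-u_y^{p-1}$. With $Q=\int_{|x|>2}u^{p-1}\omega$, Jensen's inequality gives
$$
Y_0'\ge Q\int_{B_1}(1+u)^{p-2}-CY_0\ge c\,Q\,Y_0^{(p-2)/(p-1)}-CY_0 .
$$
Thus $Z=Y_0^{1/(p-1)}$ satisfies $Z'\ge cQ-CZ$, and $\int_{t_1}^{t_2}Q\,dt\le CZ(t_2)$. Finally, \eqref{Yi} for the solution $2^au(2x,t)$ gives $\int_{B_2}u(t)^{p-1}\le C+C\int_{B_4}u(t_2)^{p-1}$. These two bounds prove \eqref{back2}.
\end{proof}

Letting $t_1\to0$, we see that every nonnegative solution is tempered. Theorem \ref{thm.widder}(i) follows from Corollary \ref{cor.flux}(i).

\subsection{Comparison}

\begin{lemma}\label{lem.forw}
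Let $u,v$ be tempered solutions and $\lambda=\mu_u-\mu_v$. For $x\in\ren$, $R>0$ and $t<T$,
\begin{multline*}
\sup_{0<\tau<t}R^{-N}\int_{B_R(x)}w_+(\tau)\\
\le C\Big(\frac{\lambda_+(B_{2R}(x))}{R^N}+\frac{t^{1/(2-p)}}{R^a}+\int_0^t\!\!\int\frac{w_+(y,\tau)^{p-1}\,dyd\tau}{(R+|x-y|)^{N+sp}}\Big).
\end{multline*}
\end{lemma}

\begin{proof}
By scaling, take the balls centred at $0$ and $R=t=1$. Use \eqref{chain} with the test function $g(w_+)\zeta$. If at most one of $w_x,w_y$ is positive, then $J\,D(g(w_+)\zeta)\ge0$. If both are positive, then $|J|\le2|Dw_+|^{p-1}$. We apply \eqref{split} and Lemma \ref{lem.point} to $w_+$ and to the restriction of $J$ to these pairs. Since $\theta<1$ and $m-p\ge m\theta$, we get
$$
\frac d{dt}\int G(w_+)\zeta\le CE(w_+)\le C\Big(1+\int G(w_+)\zeta+\int w_+^{p-1}\omega\Big).
$$
By Theorem \ref{thm.core}, $w_+(\tau)\to\lambda_+$ vaguely as $\tau\to0$. Gronwall's lemma ends the proof.
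\end{proof}

The next result contains Theorem \ref{thm.widder}(ii). As in \cite{HP}, we let the radius tend to infinity in the local estimate.

\begin{theorem}\label{thm.comp}
If $u,v$ are tempered solutions of any sign and $\mu_u\le\mu_v$, then $u\le v$.
\end{theorem}

\begin{proof}
Fix $t<T$. For $R\ge1$ put
$$
W(R)=\sup_{r\ge R}\ \sup_{0<\tau<t}\ r^{-N}\int_{B_r}w_+(\tau).
$$
This is finite by Lemma \ref{lem.forw}, because $u$ and $v$ are tempered. Split the tail in that lemma into dyadic annuli and use Jensen's inequality on each. We find
$$
W(R)\le C_tR^{-a}+C_tR^{-sp}W(R)^{p-1}.
$$
As $p-1<1$, it follows that $W(R)\le C_tR^{-a}$. Hence $\int_{B_R}w_+(\tau)\le C_tR^{N-a}$, which tends to $0$ as $R\to\infty$.
\end{proof}

If $u\ge0$, we may compare $u$ with $Lu(x,L^{p-2}t)$ for $L>1$. This extends the B\'enilan--Crandall estimate \cite{BC} to all nonnegative solutions:
\begin{equation}\label{BC}
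u(\tau)\ge(\tau/t)^{1/(2-p)}u(t)\qquad\mbox{for } 0<\tau<t<T .
\end{equation}

\section{The admissible initial data}\label{sec.data}

Let $\mu\ge0$, $\mu\ne0$. Since $a>N$, the function $\rho$ in \eqref{rho} is positive and finite. It is $1$-Lipschitz, because $B_r(x)\subset B_{r+|x-y|}(y)$. With $\rho=\rho(x)$ we have
\begin{equation}\label{rhomass}
\mu(B_{\rho}(x))\le\rho^{N-a},\qquad\mu(B_{2\rho}(x))\ge(2\rho)^{N-a}.
\end{equation}
The Lipschitz bound gives $\rho(x)+|x-y|\approx\rho(y)+|x-y|$. It also shows that this quantity changes by a bounded factor when $x$ moves within $B_{\rho(x)/2}(x)$. Let $\cA f(x)$ be the mean of $f$ over that ball. For $f\ge0$ we get
\begin{equation}\label{KA}
\cK f(x')\approx\cK f(x)\quad\mbox{if } |x'-x|<\rho(x)/2,\qquad\cK\cA f\approx\cK f .
\end{equation}
For the second relation use Fubini's theorem: the set $\{y:|y-z|<\rho(y)/2\}$ lies between $B_{\rho(z)/3}(z)$ and $B_{\rho(z)}(z)$, and $\rho(y)\approx\rho(z)$ on it. Note also that $\cK f(x)$ is finite if and only if $\int f\omega<\infty$.

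\subsection{Necessity of condition \eqref{W}}

Let $u\ge0$ be a solution with trace $\mu$. Let $z$ denote any finite-mass solution whose trace is a probability measure on $B_1$. By Corollary \ref{cor.flux}(ii), $\int_{B_2}z(t)\ge1/2$ for small $t$, uniformly in $z$. Fix such a $t<T$ with $\int u(t)^{p-1}\omega<\infty$. In this subsection constants may depend on $t$. By the $L^\infty$ bound of Theorem \ref{thm.finite},
$$
\int_{B_2}z(t)^{p-1}\ge\tfrac12\|z(t)\|_\infty^{p-2}\ge c .
$$

Put $f=u(t)^{p-1}$ and $h=\cK f<\infty$. Given $x$, let $R=2\rho(x)$. By \eqref{rhomass}, the trace of the solution $R^au(x+Ry,\tau)$ gives mass at least $1$ to $B_1$. By Theorem \ref{thm.comp} this solution lies above some $z$. Hence $\int_{B_{2R}(x)}f\ge cR^{N-a(p-1)}$, and so
$$
h\ge c\rho^{-a}.
$$

Now apply \eqref{back2} with $R=\rho(x)/8$ on the interval $(t-\ve,t)$, where $\ve<t/2$. By \eqref{BC}, $u^{p-1}\ge cf$ on this interval. Therefore
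$$
(\ve h)^{p-1}\le C\big(\ve^{1/(2-p)}\rho^{-a}\big)^{p-1}+C\cA f\le C\big(\ve^{1/(2-p)}h\big)^{p-1}+C\cA f .
$$
Since $1/(2-p)>1$, a small fixed $\ve$ gives $h^{p-1}\le C\cA f$. By \eqref{KA}, $\cK(h^{p-1})\le C\cK f=Ch$. A large multiple of $h$ satisfies \eqref{W}.

\subsection{Sufficiency of condition \eqref{W}}

(i) {\sl A majorant.} Let $h$ satisfy \eqref{W}. Then so does $\cK(h^{p-1})$, and we replace $h$ by this function. By \eqref{KA}, $h\ge\cK(h^{p-1})\ge c\rho^{-sp}h^{p-1}$, so $h\ge c\rho^{-a}$. Since $\cK1=C\rho^{-sp}$, the function $H=1+h$ satisfies
$$
\rho^{-N}+\rho^{-sp}+\rho^{-a}\le CH,\qquad\cK(H^{p-1})\le CH .
$$

(ii) {\sl Approximation.} Let $u_n$ be the finite-mass solution with trace $\mu|_{B_n}$. The sequence is nonnegative and nondecreasing. Call its limit $u$. Fix $T<\infty$, on which constants may now depend. The number
$$
L_n=\sup\{\cA u_n(t)(x)/H(x):\ x\in\ren,\ 0<t<T\}
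$$
is finite, because $\cA u_n(t)\le C\mu(B_n)\rho^{-N}$. By \eqref{KA} and Jensen's inequality,
$$
\cK(u_n(t)^{p-1})\le C\cK\big((\cA u_n(t))^{p-1}\big)\le CL_n^{p-1}H .
$$
Apply Lemma \ref{lem.forw} with $v=0$ and $R=\rho(x)/2$, and use \eqref{rhomass}. We get $L_n\le C+CL_n^{p-1}$, so $L_n$ is bounded. Hence $\int u(t)^{p-1}\omega$ and $\int_{B_R}u(t)$ are bounded for $t<T$, for every $R$.

(iii) {\sl The trace.} Apply Lemma \ref{lem.forw} to $u_n-u_j$ with $n>j\ge2R$, and let $n\to\infty$. By dominated convergence, the tail of $u-u_j$ tends to zero as $j\to\infty$. Thus
$$
\limsup_{j\to\infty}\ \sup_{0<t<T}\int_{B_R}(u-u_j)(t)\le CR^{N-a}.
$$
The left-hand side is nondecreasing in $R$, so it vanishes. Therefore $u\in C((0,T):L^1_{loc})$, and $u$ has trace $\mu$.

(iv) {\sl Local energy.} Let $w\ge0$ be a difference of two bounded solutions and $Y=\int w^2\zeta$. We claim that
\begin{equation}\label{cacc}
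Y'+\iint_{B_1\times B_1}J\,Dw\,dk\le CY^{p/2}+CY^{1/2}\int w^{p-1}\omega .
\end{equation}
By \eqref{chain}, $Y'=2\iint_{\{w_x>w_y\}}J(w_y\zeta_y-w_x\zeta_x)\,dk$. The pairs in $B_1\times B_1$ give the integral on the left of \eqref{cacc}. The integrand is positive only if $\eta_y>\eta_x$ and $\zeta_xDw<w_y|D\zeta|$, and then it is at most $Jw_y|D\zeta|$.

If moreover $\dd<\eta_y/2$, then $Dw\le Cw_y\dd/\eta_y$, and the integrand is at most $Cw_y^p\eta_y^{m-p}\dd^p$. These pairs contribute at most $CY^{p/2}$. If $\dd\ge\eta_y/2$, then $|x-y|\ge c\eta_y(1+|x|)$ and $J\le2w_x^{p-1}$. These pairs contribute at most $C\int w\eta^{m-N-sp}\int w^{p-1}\omega$. Since $m\ge2(N+sp)$, \eqref{cacc} follows.

Take first for $w$ the difference of the semigroup solutions whose data are fine mollifications of $\mu|_{B_n}$ and $\mu|_{B_3}$, with $n>3$. Then $Y(0)=0$, and \eqref{cacc} gives
$$
\sup_{t<T}Y^{1/2}\le C+C\int_0^T\!\!\int w^{p-1}\omega .
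$$
By Subsection \ref{ssec.exist} we may remove the mollification; the tails converge because the masses stay bounded. So $\int(u_n-u_3)^2\zeta\le C$, uniformly in $n$ and $t<T$. Since $u_3$ is bounded for $t\ge\tau>0$, so is $\int u_n^2\zeta$ on $[\tau,T)$. Now \eqref{cacc} with $w=u_n$ bounds $\int_\tau^T\!\iint_{B_1\times B_1}|Du_n|^p\,dk\,dt$. By scaling, the same holds on every ball $B$.

(v) {\sl The equation.} It follows that $u\in L^p_{loc}((0,\infty):W^{s,p}_{loc})$. Given a test function, choose a ball $B$ containing its spatial support. On $B\times B$ we pass to the limit in the weak formulation by the weak convergence of $\Phi(Du_n)$ in $L^{p/(p-1)}(dk\,dt)$. On the remaining pairs we use dominated convergence. So $u$ is a solution for all $t>0$. This completes the proof of Theorem \ref{thm.widder}. \qed

\subsection{Explicit conditions. Proof of Theorem \ref{thm.explicit}}

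If \eqref{W} holds, we have seen that we may take $h\ge c\rho^{-a}$. Since $\int h^{p-1}\omega<\infty$, we get \eqref{E}.

For the converse statements we use the link between sublinear integral inequalities and weighted norm inequalities, cf.\ \cite{QV}. Constants may depend on $\mu$. It is enough to prove that
\begin{equation}\label{norm}
\int(\cK f)^{p-1}\omega\le C\Big(\int f\omega\Big)^{p-1}\qquad\mbox{for all } f\ge0 .
\end{equation}
Indeed, the iterates $f_0=1$, $f_{n+1}=1+(\cK f_n)^{p-1}$ then increase and are bounded in $L^1(\omega\,dx)$. If $f$ is their limit, $h=\cK f$ satisfies \eqref{W}.

The part of $\cK f(x)$ coming from $|y|>2(1+|x|)$ is at most $C\int f\omega$. Call the rest $\cK'f(x)$. It only involves pairs with $\omega(x)\le C\omega(y)$.

\medskip
(i) Let $p>p_1$, that is, $(N+sp)(p-1)>N$, and assume \eqref{E}. Take a maximal family of disjoint balls $B_{\ve\rho_i}(y_i)$, where $\rho_i=\rho(y_i)$. If $\ve$ is small, the balls with triple radius cover $\ren$. Moreover, $\rho\approx\rho_i$ and $\omega\approx\omega_i:=\omega(y_i)$ on each of them, because $\rho(y)\le\rho(0)+|y|$. Write $f=\sum f_i$, with $f_i\ge0$ supported in the $i$-th triple ball. Then
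$$
\cK'f_i(x)\le C\|f_i\|_1(\rho_i+|x-y_i|)^{-N-sp},
$$
and $\cK'f_i(x)=0$ unless $\omega(x)\le C\omega_i$. By the subadditivity of $z^{p-1}$ and H\"older's inequality,
\begin{align*}
\int(\cK'f)^{p-1}\omega&\le C\sum_i\omega_i\|f_i\|_1^{p-1}\rho_i^{N-(N+sp)(p-1)}\\
&\le C\Big(\sum_i\omega_i\|f_i\|_1\Big)^{p-1}\Big(\sum_i\omega_i\rho_i^{N-a(p-1)}\Big)^{2-p}.
\end{align*}
The last sum is finite by \eqref{E}, since the small balls are disjoint. This proves \eqref{norm}.

\medskip
(ii) For general $p$ and $j\in\mathbb Z$, let $S_j=\{2^{-j}\le\rho<2^{1-j}\}$ and $I_j=\int_{S_j}\rho^{-a(p-1)}\omega$. By Fubini's theorem, $\int_{S_j}\rho^{sp}(\cK'f)\,\omega\le C\int f\omega$. H\"older's inequality on each $S_j$ gives
$$
\int(\cK'f)^{p-1}\omega\le C\Big(\int f\omega\Big)^{p-1}\sum_jI_j^{2-p}.
$$
The terms with $j\le0$ are bounded by a convergent geometric series. The logarithmic condition gives $\sum_{j\ge1}j^bI_j<\infty$. Since $b(2-p)/(p-1)>1$, H\"older's inequality shows that $\sum_{j\ge1}I_j^{2-p}<\infty$. \qed

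\section{Tail behaviour of the fundamental solution}\label{sec.tail}

We prove Theorem \ref{thm.tail}. Let $p_1\le p<2$. Then $a\ge N+sp$, with equality only for $p=p_1$. Put $c_N=|\mathbb S^{N-1}|$ and
$$
P(R)=R^aF(R),\qquad I(R)=\int_{B_R}F^{p-1}dx .
$$
By \eqref{UM}, $U_M(x,1)=|x|^{-a}P(M^{(2-p)\beta}|x|)$. This is nondecreasing in $M$ by \eqref{contr}, so $P$ is nondecreasing.

\medskip
(i) {\sl A flux identity.} The profile is a weak solution of $\mathcal L_{s,p}F=\beta\nabla\cdot(xF)$. Take test functions $\int_{|x|}^\infty\chi(r)\,dr$ with $0\le\chi\in C_c^\infty(0,\infty)$. Since $F$ is radially decreasing, Tonelli's theorem gives, for a.e.\ $R$,
\begin{equation}\label{fluxid}
\beta c_NR^NF(R)=\iint_{\{|x|<R<|y|\}}(F(x)-F(y))^{p-1}\,dk .
\end{equation}

Fix $0<\ve<1/2$. For $\ve R<|x|<R<|y|$, the monotonicity of $P$ gives
$$
F(x)-F(y)\le F(R)\Big(\frac{R^a}{|x|^a}-\frac{R^a}{|y|^a}\Big)\le C_\ve F(R)\min\Big\{1,\frac{|x-y|}R\Big\}.
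$$
The integral $\iint_{\{|x|<1<|y|\}}\dd^{p-1}dk$ is finite because $p-1-sp>-1$. So these pairs contribute at most $C_\ve R^{N-sp}F(R)^{p-1}$ to \eqref{fluxid}. The monotonicity of $P$ also gives $I(R)-I(\ve R)\le C_\ve R^NF(R)^{p-1}$.

For $|x|<\ve R$ and $|y|>R$, the integrand lies between $F(x)^{p-1}-F(R)^{p-1}$ and $F(x)^{p-1}$. Moreover,
$$
\int_{|y|>R}|x-y|^{-N-sp}dy=(1+O(\ve))\,\frac{c_N}{sp}\,R^{-sp}.
$$
Since $R^NF^{p-1}=R^{N+sp}F\,P^{p-2}$, identity \eqref{fluxid} becomes
\begin{equation}\label{asy}
sp\beta\,R^{N+sp}F(R)\,\big(1+O_\ve(P(R)^{p-2})\big)=(1+O(\ve))\,I(R).
\end{equation}
By continuity this holds for every $R>0$.

\medskip
(ii) {\sl $P$ is unbounded.} Otherwise $P\approx1$ for $R\ge1$, and \eqref{asy} with a small $\ve$ gives $I(R)\le CR^{N+sp-a}$. If $p>p_1$ this forces $I(R)\to0$, which is absurd. If $p=p_1$ it says that $I$ is bounded. But then $F^{p-1}\approx R^{-N}$, which makes $I$ unbounded. Hence $P(R)\to\infty$. Letting $R\to\infty$ and then $\ve\to0$ in \eqref{asy}, we get
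\begin{equation}\label{asy2}
sp\beta\,R^{N+sp}F(R)\sim I(R).
\end{equation}

(iii) {\sl Integration.} Since $I'=c_NR^{N-1}F^{p-1}$, \eqref{asy2} implies
$$
(I^{2-p})'\sim(2-p)\,c_N\,(sp\beta)^{1-p}\,R^{N-1-(N+sp)(p-1)}.
$$
If $p>p_1$, the right-hand side is integrable at infinity. Then $I(\infty)<\infty$, and \eqref{asy2} is the stated formula. If $p=p_1$, the power of $R$ is $-1$ and $sp\beta=1/(2-p)$. Integrating and using \eqref{asy2} again, we obtain
$$
\big(R^{N+sp}F(R)\big)^{2-p}\sim(2-p)^2c_N\log R .
$$
The theorem is proved. \qed

\section{Comments and extensions}

\noindent$\bullet$ For $p>2$ our uniqueness theorem covers finite-mass solutions only. Theorem \ref{thm.core} holds in that range for all tempered solutions. What is missing for growing data is an analogue of Section \ref{sec.widder}.

\noindent$\bullet$ For $p_c<p\le p_1$, condition \eqref{W} is necessary and sufficient, but the explicit tests of Theorem \ref{thm.explicit} differ by a logarithm.

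\noindent$\bullet$ For $1<p\le p_c$ we have only shown that atoms are excluded. We do not know which singular measures are initial traces in that range, nor whether they determine the solution.

\noindent$\bullet$ Step (iv) in the proof of Theorem \ref{thm.core} uses the interaction between distant points. The argument gives no uniqueness result for the standard $p$-Laplacian.

\noindent{\bf Keywords:} fractional $p$-Laplacian, measure data, uniqueness, initial traces, Widder theory, fundamental solution.

\medskip
\noindent{\bf 2020 Mathematics Subject Classification.} 35K55, 35R11, 35R06, 35A02, 35A08.

\end{document}
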